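\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\top}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\spa}{\operatorname{span}}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}

\title{A Short Smoothed Analysis of the Simplex Method\\ with Optimal Noise Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Smoothed analysis measures the running time of an algorithm on a worst-case input to which a little noise has been added.
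For linear programs with $d$ variables, $n$ constraints and Gaussian noise of standard deviation $\sigma$, Bach and Huiberts gave a simplex method that takes $O(\sigma^{-1/2}d^{11/4}\log^{7/4}n)$ pivot steps in expectation when $\sigma$ is small. They also showed that the exponent of $\sigma$ is optimal.
We give a short, self-contained proof of their theorem, with the stronger bound $O(\sigma^{-1/2}d^{5/2}\log^{5/4}n+d^3\log^{3/2}n)$ for every $\sigma>0$.
Two observations replace most of the earlier argument.
First, if we keep only the subset of constraints that maximizes the expected number of bases being counted, then a double count shows that half of these bases have large slacks.
Second, any two bases with large slacks and large multipliers, adjacent or not, satisfy a monotonicity inequality. One application of Cauchy--Schwarz then bounds their number.
\end{abstract}

\section{Introduction}

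The simplex method solves a linear program (LP)
\begin{align*}
    \operatorname{maximize}\quad & c^\T x \tag{Input LP}\label{input-LP}\\
    \operatorname{subject~to}\quad & Ax\le b,
\end{align*}
with $A\in\R^{n\times d}$, by walking along edges of the feasible polyhedron. The walks seen in practice are short, although the classical pivot rules take exponential time in the worst case.

Spielman and Teng \cite{ST04} proposed \emph{smoothed analysis} to account for this. An adversary chooses $c\neq0$ and a matrix $(\bar A,\bar b)$ with rows of norm at most $1$. The algorithm receives $(A,b)$, obtained by adding independent $N(0,\sigma^2)$ noise to each entry of that matrix. Its \emph{smoothed complexity} is the largest expected number of pivot steps that the adversary can force. Spielman and Teng proved a bound polynomial in $n$, $d$ and $1/\sigma$ for a method based on the shadow vertex rule, which follows the boundary of a two-dimensional projection, or \emph{shadow}, of the polyhedron. Their work and its successors \cite{DS05,Ver09,DH20,HLZ25} bound the largest expected number $D(n,d,\sigma)$ of vertices in the shadow of $\{x:Ax\le\one\}$ on a fixed plane.

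Bach and Huiberts \cite{BH25} let the algorithm choose one direction of the plane at random. They studied the \emph{semi-random shadow size}
\[
    R(n,d,\sigma)=\max_{\bar A,\bar b,c}\ \E\Big[\operatorname{vertices}\big(\pi_{c,Z}(\{x:Ax\le b\})\big)\Big],
\]
where $Z\ne0$ is an independent spherically symmetric vector and $\pi_{c,Z}$ is the orthogonal projection onto $\spa(c,Z)$. Their main result is the bound
\begin{equation}\label{eq:BH}
    R(n,d,\sigma)=O\big(\sigma^{-1/2}d^{11/4}\log^{7/4}n+d^3\log^2n\big),
\end{equation}
together with a simplex method whose smoothed complexity has the same leading term. They also proved a diameter lower bound, which shows that $\sigma^{-1/2}$ is the right power in any bound that is polylogarithmic in $n$.

\subsection{Our results}

We give a simpler proof of the result of Bach and Huiberts, in the same model and with smaller exponents. Table~\ref{tab:history} lists the earlier bounds.

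\begin{theorem}\label{thm:intro}
For all $n\ge d\ge2$ and $\sigma>0$,
\[
    R(n,d,\sigma)=O\big(\sigma^{-1/2}d^{5/2}\log^{5/4}n+d^{11/4}\log^{3/2}n\big),
\]
and there is a simplex method with smoothed complexity
$O\big(\sigma^{-1/2}d^{5/2}\log^{5/4}n+d^{3}\log^{3/2}n\big)$.
\end{theorem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}
\hline
 & \textbf{Shadow size for small $\sigma$} & \textbf{Model}\\ \hline
Spielman, Teng \cite{ST04} & $O(\sigma^{-6}d^3n)$ & $D(n,d,\sigma)$\\ \hline
Deshpande, Spielman \cite{DS05} & $O(\sigma^{-2}dn^2\log n)$ & $D(n,d,\sigma)$\\ \hline
Vershynin \cite{Ver09} & $O(\sigma^{-4}d^3)$ & $D(n,d,\sigma)$\\ \hline
Dadush, Huiberts \cite{DH20} & $O(\sigma^{-2}d^2\log^{1/2}n)$ & $D(n,d,\sigma)$\\ \hline
Huiberts, Lee, Zhang \cite{HLZ25} & $\sigma^{-3/2}d^{13/4}\operatorname{polylog}(n)$ & $D(n,d,\sigma)$\\ \hline
Bach, Huiberts \cite{BH25} & $O(\sigma^{-1/2}d^{11/4}\log^{7/4}n)$ & $R(n,d,\sigma)$\\ \hline
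This paper & $O(\sigma^{-1/2}d^{5/2}\log^{5/4}n)$ & $R(n,d,\sigma)$\\ \hline
\end{tabular}
\caption{Upper bounds on smoothed shadow sizes, without lower-order terms in $1/\sigma$.}\label{tab:history}
\end{table}

The main contribution is the proof of the shadow bound in Section~\ref{sec:shadow}, which consists of five short lemmas. It also gives the general technical theorem of \cite{BH25}, for arbitrary right-hand sides and log-Lipschitz objectives (Remark~\ref{rem:general}). We quote only standard Gaussian estimates and the correctness of the shadow vertex rule. The lower bound is a separate result of \cite{BH25}. Since it is what makes the exponent of $\sigma$ optimal, we include a brief proof in Section~\ref{sec:lb}.

\subsection{Related Work}

We keep the plan of \cite{BH25}: randomness in $Z$ makes multipliers large, noise in $A$ makes slacks large, and bases with both properties are separated. The multiplier lemma (Lemma~\ref{lem:multipliers}) is due to Bach, Black, Huiberts and Kafer \cite{BBHK26}. That paper treats perturbed right-hand sides, and it uses the values of the true and the auxiliary objective as potentials. Our potential in Lemma~\ref{lem:separation} is of the same kind. Earlier, Kitahara and Mizuno \cite{KM13} turned large slacks into objective progress, and semi-random shadows were used in \cite{KS06,DH16}.

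The idea of comparing the probability that a constraint is nearly tight with the probability that it is violated comes from Huiberts, Lee and Zhang \cite{HLZ25}. There, and in \cite{BH25,BBHK26}, it is combined with a Chernoff bound. We use a leave-one-out identity instead. Such identities are classical in geometric random sampling \cite{CS89,GW01}. The version closest to ours was used by Devillers, Glisse, Goaoc, Moroz and Reitzner \cite{DGGMR13} to study whether the expected number of facets of a random polytope increases with $n$. We have not seen the identity applied to a maximizing subset of constraints in order to bound slacks.

Our algorithm is that of \cite{BH25}, which adapts Vershynin's \cite{Ver09}. We modify the artificial constraints so that their analysis is short enough to include. The lower bound uses the instance of \cite{BH25} and a roundness argument that originates in \cite{BDGHL22}.

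\subsection{Proof Overview}

\subsubsection{Upper bound}

The shadow path from $Z$ to $c$ consists of the feasible bases that are optimal for one of the objectives $y_p=c+p(Z-c)$, $0\le p\le1$. A crude condition number estimate allows us to assume that $p$ and the norms of the vertices lie between $n^{-O(d)}$ and $n^{O(d)}$. Translating $Z$ shows that, in expectation, half of the bases have all multipliers at least $p/(4d)$ for some $p$.

\paragraph{Slack.}
Let $f(S)$ be the expected number of such bases when only the constraints in $S$ are present, and choose $S$ to maximize $f$. Deleting a constraint destroys the bases that contain it and creates those that violate it alone. Each basis contains $d$ constraints, and no deletion increases $f$. So on average at most $d\cdot f(S)$ bases violate exactly one constraint. Up to a small error, a Gaussian constraint is $4d$ times less likely to be nearly tight than to be violated. It follows that half of the bases counted by $f(S)$ have no nearly tight nonbasic constraint. This replaces the conditional anti-concentration lemmas of \cite{BH25} and the separate treatment of improbable bases.

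\paragraph{Separation.}
Let $I\neq J$ be any two bases with large slacks and with large multipliers at $p_I$ and $p_J$. Adding their optimality conditions gives
\[
    (p_I-p_J)\,(Z-c)^\T(x^I-x^J)\ \ge\ \Omega\Big(\frac{\sigma}{d^2\sqrt{\log n}}\Big)\cdot p_I\,\norm{x^J}.
\]
Thus $p$ and $(Z-c)^\T x$ increase together, and the product of their relative increments is bounded below. Each of the two sums of relative increments is controlled by a logarithm, so Cauchy--Schwarz bounds the number of bases. This is where the square root of $1/\sigma$ arises.

Because $I$ and $J$ need not be adjacent, we do not need the count of consecutive triples in \cite{BH25}. Because we track only two monotone numbers, we also do without exterior angles, close and far neighbors, the boundary integral over rings, the dyadic subdivision of the path, and lower bounds on projected norms.

\subsubsection{Auxiliary LPs}
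The algorithm first maximizes $Z$ subject to $Ax\le\one$. It then moves the right-hand side from $\one$ to $b$, and finally moves the objective from $Z$ to $c$. Each phase follows semi-random shadow paths.

\subsubsection{Lower bound}
If the constraints approximate the unit ball densely, then every facet has small Euclidean diameter. Any $d-1$ consecutive pivot steps stay on one facet, so crossing the polytope takes many steps.

\section{Preliminaries}

Throughout, $n\ge d\ge2$ and the constants in $O(\cdot)$ are absolute. We write $\norm\cdot$ for the Euclidean norm of a vector and the operator norm of a matrix. The rows of $A$ are $a_1,\dots,a_n$.

\subsection{Bases and Shadow Paths}

A \emph{basis} is a set $I\subseteq[n]$ of size $d$. Our constraint matrices are Gaussian, so almost surely every submatrix $A_I$ is invertible. The \emph{basic solution} of $I$ is $x^I=A_I^{-1}b_I$, and its \emph{slacks} are the numbers $b_j-a_j^\T x^I$. The \emph{multipliers} of an objective $y$ are the entries of $A_I^{-\T}y$. A basis is \emph{feasible} if its slacks are nonnegative. A feasible basis is \emph{optimal} for $y$ if the multipliers of $y$ are nonnegative.

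\begin{definition}
For $S\subseteq[n]$, let $F(S)$ be the set of bases $I\subseteq S$ with $a_j^\T x^I\le b_j$ for all $j\in S$, and put $F=F([n])$. The shadow path $P(A,b,y,y')$ is the set of bases in $F$ that are optimal for some point of the segment $[y,y']$.
\end{definition}

The set $P(A,b,y,y')$ does not change when any one of its four arguments is multiplied by a positive scalar. There are at most $n^d$ bases, so an event of probability $n^{-d}$ contributes at most $1$ to the expected size of any set of bases.

\subsection{Probability Distributions}

A random matrix is \emph{$\sigma$-smoothed} if its entries are independent Gaussians with standard deviation $\sigma$ and the rows of its mean have norm at most $1$. A density is \emph{$1$-log-Lipschitz} if its logarithm is $1$-Lipschitz. One example is the \emph{exponential distribution} on $\R^d$, with density proportional to $e^{-\norm z}$. It is spherically symmetric, and its norm has a Gamma distribution with mean $d$.

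\begin{fact}[Gaussian estimates, see e.g.\ \cite{DS01}]\label{fact:gauss}
Let $\xi\in\R^k$ and $\Xi\in\R^{k\times k}$ have independent $N(0,1)$ entries. For $s\ge0$ and $u\in\R$,
\[
    \Pr[\abs{\xi_1-u}\le s]\le s,\quad
    \Pr[\xi_1>s]\le e^{-s^2/2},\quad
    \Pr[\norm\xi>\sqrt k+s]\le e^{-s^2/2},\quad
    \E\norm\Xi\le2\sqrt k.
\]
\end{fact}

Taking $s=\sqrt{2(d+1)\ln n}$ and a union bound, any $n$ standard Gaussian vectors $\xi^1,\dots,\xi^n$ of dimension at most $d+1$ satisfy
\begin{equation}\label{eq:rows}
    \Pr\Big[\max_i\norm{\xi^i}>4\sqrt{d\ln n}\Big]\le n^{-d}.
\end{equation}

\section{Algorithms}\label{sec:alg}

This section derives the algorithmic part of Theorem~\ref{thm:intro} from the path bound in Theorem~\ref{thm:path}. The proof of that bound does not use this section. The required output is the same as in \cite[Section~3]{BH25}, namely one of
\begin{itemize}
    \item a vector $x\neq0$ with $Ax\le0$, showing that the feasible set is unbounded if it is nonempty;
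    \item a vector $\lambda\ge0$ with $A^\T\lambda=0$ and $b^\T\lambda<0$, showing infeasibility;
    \item a feasible basis that is optimal for $c$.
\end{itemize}
If $n=d$ we can return $x=-A^{-1}\one$, so let $n>d$. The algorithm first scales $(A,b)$ down, if necessary, so that
\begin{equation}\label{eq:sigma0}
    \sigma\le\sigma_0\coloneqq\frac1{5000\,d\sqrt{\ln n}}.
\end{equation}
It then samples a standard Gaussian vector $Z\in\R^d$. Write $T=\sigma^{-1/2}d^{5/2}\ln^{5/4}n$. Under \eqref{eq:sigma0}, the bound in Theorem~\ref{thm:path} is $O(T)$.

\subsection{Shadow vertex method}

The shadow vertex method starts from a basis that is optimal for $y$ and slides the objective along $[y,y']$. When a multiplier is about to turn negative, the method releases that constraint and follows the resulting edge until another constraint becomes tight. The whole edge is optimal for the current objective.

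\begin{fact}[See \cite{Bor87,DH20}]\label{fact:shadow}
Suppose that no feasible point has more than $d$ tight constraints, and that the plane $\spa(y,y')$ meets the span of any $d-2$ rows only in the origin. Then every pivot step increases $y'^\T x$, so the method visits distinct bases of $P(A,b,y,y')$. It ends at a basis optimal for $y'$, or on an unbounded edge along which $y'^\T x$ increases.
\end{fact}

Both hypotheses hold almost surely in each use below. The second holds because the plane is independent of the Gaussian noise. For the first, our right-hand sides have at most $d$ zeros. Hence any $d+1$ constraints include a basis $I$ with $x^I\ne0$, and the remaining one is tight at $x^I$ with probability zero.

\subsection{Phase 1 and the first auxiliary LP}

Phase 1 solves the \emph{unit LP} $\max\{Z^\T x:Ax\le\one\}$. To create a starting vertex we add $d$ artificial constraints through the origin. Let $\eps=1/(10\sqrt{\ln n})$. Sample a uniformly random orthogonal matrix $U$ and a matrix $\hat H\in\R^{d\times d}$ with independent $N(0,\sigma^2)$ entries, and set
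\[
    \bar H=\tfrac12\big(\eps\,\mathrm{Id}+\one\one^\T/\sqrt d\big)U,\qquad H=\bar H+\hat H,\qquad c_0=\bar H^\T\one.
\]

\begin{lemma}\label{lem:start}
For each fixed unit vector $x$, with probability at least $1/10$ we have $H^{-\T}c_0>0$ and $Hx<0$.
\end{lemma}
\begin{proof}
By Fact~\ref{fact:gauss} and Markov's inequality, $\norm{\hat H}\le100\sigma\sqrt d\le\eps/(5\sqrt d)$ with probability at least $0.98$. The singular values of $\bar H$ are at least $\eps/2$, so on this event $\norm{H^{-1}}\le4/\eps$ and
\[
    \norm{H^{-\T}c_0-\one}=\norm{H^{-\T}\hat H^\T\one}\le4/5.
\]
Next write $Ux=\xi/\norm\xi$ with $\xi$ standard Gaussian. With probability at least $0.15-0.01-0.01$ we have $\one^\T\xi/\sqrt d\le-1$, $\max_i\xi_i\le1/(2\eps)$ and $\norm\xi\le10\sqrt d$. In that case, for all $i$,
\[
    (\bar Hx)_i=\frac{\eps\xi_i+\one^\T\xi/\sqrt d}{2\norm\xi}\le-\frac1{40\sqrt d}<-\frac{\eps}{5\sqrt d}.
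\]
The two events hold together with probability at least $0.11$, and they imply both claims.
\end{proof}

An \emph{attempt} samples $U$ and $\hat H$ and checks that $H^{-\T}c_0>0$. If so, the origin is a vertex of $\{x:Ax\le\one,\ Hx\le0\}$ that is optimal for $c_0$, and we run the shadow vertex method on this polyhedron from $c_0$ to $Z$. If it finds an unbounded edge, we output its direction and stop. If it ends at a basis with no artificial constraint, that basis is optimal for the unit LP and we go to phase 2. In every other case we make a new attempt with the same $Z$.

Condition on $A$ and $Z$. Let $x^*\neq0$ be the almost surely unique optimum of the unit LP or, if that LP is unbounded, a vector with $Ax^*\le0<Z^\T x^*$. When $Hx^*<0$, the artificial constraints are strictly satisfied at this optimum or along this ray. By Lemma~\ref{lem:start}, each attempt is therefore the last with probability at least $1/10$. Given $A$ and $Z$ the attempts are independent and identically distributed, so their expected total cost is at most $10$ times that of the first attempt.

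For the first attempt, condition on $U$ instead. The $n+d$ rows form a $\sigma$-smoothed matrix, $c_0$ is fixed, and the right-hand side has $n$ ones and $d$ zeros. By Theorem~\ref{thm:path}(a), phase 1 takes $O(T)$ steps in expectation.

\subsection{Phase 2: a second auxiliary LP}

Let $A'=(A,\one-b)$ and consider the polyhedron
\[
    \{(x,s)\in\R^{d+1}:Ax+(\one-b)s\le\one\}.
\]
Its slices at $s=0$ and $s=1$ are the feasible sets of the unit LP and of \eqref{input-LP}. The basis $I$ from phase 1 satisfies $Z=A_I^\T\lambda$ with $\lambda\ge0$. It defines an edge that crosses $s=0$ and is optimal for $(A'_I)^\T\lambda$, a vector of the form $(Z,\theta_0)$. We follow this edge in the direction of increasing $s$. From its endpoint we run the shadow vertex method from $(Z,\theta_0)$ to $e_{d+1}$. We stop as soon as $s=1$, which must happen if we meet an unbounded edge.

Suppose we reach $s=1$, on an edge defined by $d$ constraints $J$. The current objective is a positive multiple of some $(Z,\theta)$, and it is a nonnegative combination of the rows of $A'_J$. Hence $J$ is a feasible basis of $Ax\le b$ that is optimal for $Z$, and we go to phase 3. Otherwise we reach a vertex maximizing $s$, with value $s^*<1$. Its multipliers, padded with zeros, form a vector $\lambda\ge0$ with $A^\T\lambda=0$, $(\one-b)^\T\lambda=1$ and $\one^\T\lambda=s^*$. Then $b^\T\lambda=s^*-1<0$, and we output $\lambda$.

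For the analysis, extend $Z$ to a standard Gaussian vector $Z'\in\R^{d+1}$. Every visited basis lies in $P(A',\one,Z',e_{d+1})$ or in $P(A',\one,Z',-e_{d+1})$. As $A'/2$ is $(\sigma/2)$-smoothed, Theorem~\ref{thm:path}(a) bounds the expected number of steps by $O(T)$.

\subsection{Phase 3: the input LP}

Starting from $J$, we run the shadow vertex method on $Ax\le b$ from $Z$ to $c$. It returns an optimal basis or the direction of an unbounded edge. By Theorem~\ref{thm:path}(b) it takes $O(T)$ steps in expectation.

The initial scaling replaced $\sigma$ by $\min(\sigma,\sigma_0)$. In terms of the original $\sigma$, the three phases thus take $O(\sigma^{-1/2}d^{5/2}\log^{5/4}n+d^3\log^{3/2}n)$ steps in expectation, as Theorem~\ref{thm:intro} asserts.

\section{Semi-random shadow bound}\label{sec:shadow}

Up to and including Theorem~\ref{thm:general} we work in the following setting. The vector $b\in\R^n$ and the unit vector $c$ are fixed. The matrix $A$ is $\sigma$-smoothed with
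\begin{equation}\label{eq:range}
    n^{-2d}\le\sigma\le\frac1{4\sqrt{d\ln n}},
\end{equation}
and $Z$ is independent of $A$ with a $1$-log-Lipschitz density. Nothing is lost by excluding smaller $\sigma$, since there are then fewer than $\sigma^{-1/2}$ bases in total. We write $y_p=c+p(Z-c)$ and
\[
    K=n^{6d},\qquad m=\frac1{4d},\qquad \delta=\frac1{100\,d\sqrt{\ln n}},\qquad g=\delta\sigma.
\]

\subsection{Norms}

We begin with a crude estimate of a standard type \cite{SST06,BH25}. Only the logarithm of $K$ will enter the final bound.

\begin{lemma}\label{lem:norms}
With probability at least $1-2n^{-d}$, all rows satisfy $\norm{a_i}\le2$, all bases satisfy $\norm{A_I^{-1}}\le K$, and $c$ has distance at least $K^{-2}$ from the span of any $d-1$ rows.
\end{lemma}
\begin{proof}
The first property fails with probability at most $n^{-d}$, by \eqref{eq:rows} and \eqref{eq:range}.

Let $B$ be a $k\times k$ matrix, $k\le d$, with independent Gaussian entries of standard deviation $\sigma$. The norm of column $i$ of $B^{-1}$ is the reciprocal of the distance from row $i$ of $B$ to the span of the other rows. Given those rows, this distance is the absolute value of a Gaussian with standard deviation $\sigma$. If $\norm{B^{-1}}>K$, then one of the $k$ distances is below $\sqrt k/K$. Hence
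\[
    \Pr[\norm{B^{-1}}>K]\le k^{3/2}/(\sigma K)\le n^{-2d}.
\]
Let the columns of $W$ be an orthonormal basis of $c^\perp$. We apply this estimate to all $A_I$ with $\abs I=d$ and all $A_JW$ with $\abs J=d-1$. These are $\binom{n+1}d\le n^d$ matrices, so with probability at least $1-n^{-d}$ all their inverses have norm at most $K$.

Assume both events, and let $y=A_J^\T\lambda$ with $\abs J=d-1$. From $(A_JW)^\T\lambda=W^\T(y-c)$ we get $\norm\lambda\le K\norm{y-c}$. Therefore
\[
    1\le\norm y+\norm{y-c}\le(2\sqrt d\,K+1)\norm{y-c}\le K^2\norm{y-c}.\qedhere
\]
\end{proof}

\subsection{Multipliers}

Fix a number $p_0\in(0,1)$, to be chosen later.

\begin{definition}
For $\tau\ge0$, let $M(\tau)$ be the set of bases $I$, feasible or not, such that $\norm{a_i}\le2$ for all $i\in I$ and $A_I^{-\T}y_p\ge p\tau\one$ for some $p\in[p_0,1]$.
\end{definition}

\begin{lemma}[After \cite{BBHK26}]\label{lem:multipliers}
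$\E\abs{F\cap M(0)}\le2\,\E\abs{F\cap M(m)}$.
\end{lemma}
\begin{proof}
Fix $A$, and hence $F$. Take a basis $I$ whose rows have norm at most $2$, and put $v=mA_I^\T\one$, so that $\norm v\le1/2$. Replacing $Z$ by $Z+v$ adds $pm\one$ to $A_I^{-\T}y_p$. So the set of values of $Z$ for which $I\in M(m)$ is the translate by $v$ of the set for which $I\in M(0)$. The log-Lipschitz property gives $\Pr_Z[I\in M(0)]\le e^{1/2}\Pr_Z[I\in M(m)]$. Sum over $I\in F$ and average over $A$.
\end{proof}

\subsection{Slack}

\begin{definition}
Let $G(S)$ be the set of bases $I\in F(S)$ with $b_j-a_j^\T x^I\ge g\norm{x^I}$ for all $j\in S\setminus I$.
\end{definition}

The first lemma compares a nearly tight constraint with a violated one.

\begin{lemma}\label{lem:interval}
For a standard Gaussian $\xi\in\R$ and every $u\in\R$,
\[
    \Pr[u-\delta<\xi\le u]\le\frac1{4d}\Pr[\xi>u]+\frac1{4n}\Pr[\xi\le u].
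\]
\end{lemma}
\begin{proof}
Let $\varphi$ be the density of $\xi$, let $\Psi(s)=\Pr[\xi>s]$, and put $L=4\sqrt{\ln n}\geq1$. If $u>L$, the left side is at most $\Psi(3\sqrt{\ln n})\le n^{-9/2}\le1/(8n)$, which is at most the last term.

For $s\le L$ and $0\le h\le1/L$ we have $\varphi(s+h)=e^{-sh-h^2/2}\varphi(s)\ge\varphi(s)/5$. Integrating over $h$ gives $\Psi(s)\ge\varphi(s)/(5L)$, that is, $-(\ln\Psi)'(s)\le5L$. So if $u\le L$, then
\[
    \Psi(u-\delta)-\Psi(u)\le(e^{5L\delta}-1)\Psi(u)=(e^{1/(5d)}-1)\Psi(u)\le\Psi(u)/(4d).\qedhere
\]
\end{proof}

The next lemma is the key step. It finds large slacks in a subsystem of our choice. This suffices because the bound in Section~\ref{sec:separation} holds for every subsystem.

\begin{lemma}[Slacks are large in a maximizing subsystem]\label{lem:slack}
Let $\cB$ be a random set of bases such that, for each $I$, the event $I\in\cB$ is determined by $A_I$ and $Z$. Then there is a fixed set $S\subseteq[n]$ with
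\[
    \E\abs{\cB\cap F}\le2\,\E\abs{\cB\cap G(S)}.
\]
\end{lemma}
\begin{proof}
Choose $S\subseteq[n]$ to maximize $f(S)=\E\abs{\cB\cap F(S)}$. For $j\in S$ define
\begin{align*}
    V_j&=\{I\in\cB\cap F(S\setminus\{j\}):\ b_j-a_j^\T x^I<0\},\\
    N_j&=\{I\in\cB\cap F(S\setminus\{j\}):\ 0\le b_j-a_j^\T x^I<g\norm{x^I}\}.
\end{align*}
The set $\cB\cap F(S\setminus\{j\})$ is the disjoint union of $V_j$ and $\{I\in\cB\cap F(S):j\notin I\}$. Each basis in $F(S)$ omits exactly $\abs S-d$ elements of $S$. Summing over $j$ gives
\[
    (\abs S-d)f(S)+\sum_{j\in S}\E\abs{V_j}=\sum_{j\in S}f(S\setminus\{j\})\le\abs S f(S),
\]
and therefore
\begin{equation}\label{eq:violators}
    \sum_{j\in S}\E\abs{V_j}\le d\,f(S).
\end{equation}

Now fix $j\in S$ and a basis $I\subseteq S\setminus\{j\}$. Condition on $Z$ and on all rows except $a_j$. This determines $x^I$ and whether $I\in\cB\cap F(S\setminus\{j\})$. Suppose that $I$ belongs to this set and that $x^I\ne0$, since otherwise $I\notin N_j$. The slack $b_j-a_j^\T x^I$ then equals $\sigma\norm{x^I}(u-\xi)$ for a constant $u$ and a standard Gaussian $\xi$. The three events in Lemma~\ref{lem:interval} are exactly $I\in N_j$, $I\in V_j$ and $I\in\cB\cap F(S)$. Removing the conditioning and summing over $I$, we obtain
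\[
    \E\abs{N_j}\le\frac{\E\abs{V_j}}{4d}+\frac{f(S)}{4n}.
\]
With \eqref{eq:violators} this yields $\sum_{j\in S}\E\abs{N_j}\le f(S)/2$. Every basis of $\cB\cap F(S)$ outside $G(S)$ lies in some $N_j$. Hence $\E\abs{\cB\cap G(S)}\ge f(S)/2\ge f([n])/2$.
\end{proof}

\subsection{Separation}\label{sec:separation}

The last lemma is deterministic.

\begin{lemma}\label{lem:separation}
Fix $A$, a vector $Z\ne c$, a set $S\subseteq[n]$ and numbers $R>r>0$. Put $\Lambda=\ln(1+R/r)$. The number $N$ of bases $I\in M(m)\cap G(S)$ with $\norm{x^I}\ge r$ and $\norm{\pi_{c,Z}(x^I)}\le R$ satisfies
\[
    N\le1+6\Lambda+\sqrt{\frac{6\Lambda\ln(1/p_0)\norm{Z-c}}{mg}}.
\]
\end{lemma}
\begin{proof}
For each of these bases $I$ choose $p_I\in[p_0,1]$ such that $\lambda^I=A_I^{-\T}y_{p_I}\ge p_Im\one$. If $I$ and $J$ are two distinct such bases, then
\[
    y_{p_I}^\T(x^I-x^J)=\sum_{i\in I}\lambda^I_i\,(b_i-a_i^\T x^J)\ge p_I\,mg\,\norm{x^J}.
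\]
Indeed, all terms are nonnegative, and any $i\in I\setminus J$ contributes at least the right side. Adding the inequality $y_{p_J}^\T(x^J-x^I)\ge0$, which holds for the same reason, we get
\begin{equation}\label{eq:monotone}
    (p_I-p_J)\,(Z-c)^\T(x^I-x^J)\ge p_I\,mg\,\norm{x^J}>0.
\end{equation}

Number the bases so that their parameters satisfy $p_1<\dots<p_N$. Let $x_k$ be the basic solutions, and put $w_k=(Z-c)^\T x_k/\norm{Z-c}$. Then $\abs{w_k}\le\min(R,\norm{x_k})$, and $w_1<\dots<w_N$ by \eqref{eq:monotone}. For $1\le k<N$ define the relative increments
\[
    \alpha_k=\frac{p_{k+1}-p_k}{p_{k+1}},\qquad
    \beta_k=\min\Big(1,\ \frac{w_{k+1}-w_k}{\norm{x_k}}\Big).
\]
By \eqref{eq:monotone}, either $\beta_k=1$ or $\alpha_k\beta_k\ge mg/\norm{Z-c}$. In both cases
\begin{equation}\label{eq:step}
    1\le\beta_k+\sqrt{\alpha_k\beta_k\norm{Z-c}/(mg)}.
\end{equation}
Since $\alpha_k\le\ln(p_{k+1}/p_k)$, we have $\sum_k\alpha_k\le\ln(1/p_0)$. On the interval $[w_k,w_k+\beta_k\norm{x_k}]$, which lies in $[w_k,w_{k+1}]$, we have $r+\abs w\le3\norm{x_k}$. Therefore
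\[
    \sum_k\beta_k\le\sum_k\int_{w_k}^{w_{k+1}}\frac{3\,\mathrm dw}{r+\abs w}\le\int_{-R}^R\frac{3\,\mathrm dw}{r+\abs w}=6\Lambda.
\]
Now sum \eqref{eq:step} over $k$ and apply the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Conclusion}

Chaining the lemmas gives a bound for an arbitrary right-hand side.

\begin{theorem}\label{thm:general}
In the setting of this section, let $R>r>0$, and let $t\ge1$ satisfy $\Pr[\norm Z>t]\le n^{-d}$. Put $\Lambda=\ln(1+R/r)$ and $\mu=1+\E[\min(\norm Z,t)]$, and let
\[
    X=\{I\in F:\ \norm{x^I}<r\ \text{ or }\ \norm{\pi_{c,Z}(x^I)}>R\}.
\]
Then
\[
    \E\abs{P(A,b,Z,c)}\le O\Bigg(\Lambda+\sqrt{\frac{\mu\,\Lambda\,d^2\sqrt{\ln n}\,\ln(n^dt)}{\sigma}}\Bigg)+2\,\E\abs X.
\]
\end{theorem}
\begin{proof}
Take $p_0=1/(2tK^2)$. With probability at least $1-3n^{-d}$, the event of Lemma~\ref{lem:norms} holds and $\norm Z\le t$. We claim that then $P(A,b,Z,c)\subseteq F\cap M(0)$. For a basis $I$ on the path, take the largest $p\in[0,1]$ with $A_I^{-\T}y_p\ge0$. If $p<1$, some multiplier vanishes, so $y_p$ lies in the span of $d-1$ rows. Thus $K^{-2}\le\norm{y_p-c}\le2tp$. In either case $p\ge p_0$, which proves the claim.

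Let $\cB$ be empty if $\norm Z>t$. Otherwise let it consist of all $I\in M(m)$ with $\norm{x^I}\ge r$ and $\norm{\pi_{c,Z}(x^I)}\le R$. Whether $I\in\cB$ depends only on $A_I$ and $Z$. So, for a suitable fixed $S$,
\begin{align*}
    \E\abs{P(A,b,Z,c)}
    &\le3+2\,\E\abs{F\cap M(m)} &&\text{by the claim and Lemma~\ref{lem:multipliers}}\\
    &\le5+2\,\E\abs X+2\,\E\abs{\cB\cap F} &&\text{since $\Pr[\norm Z>t]\le n^{-d}$}\\
    &\le5+2\,\E\abs X+4\,\E\abs{\cB\cap G(S)} &&\text{by Lemma~\ref{lem:slack}.}
\end{align*}
Whenever $\cB$ is nonempty we have $\norm{Z-c}\le1+\min(\norm Z,t)$. Lemma~\ref{lem:separation} and Jensen's inequality give
\[
    \E\abs{\cB\cap G(S)}\le1+6\Lambda+\sqrt{6\Lambda\ln(1/p_0)\,\mu/(mg)}.
\]
Finally, $1/(mg)=400d^2\sqrt{\ln n}/\sigma$, $\ln(1/p_0)=O(\ln(n^dt))$ and $\Lambda\ge\ln2$.
\end{proof}

We now specialize to the right-hand sides that the algorithm uses, and remove the restriction on $\sigma$.

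\begin{theorem}\label{thm:path}
Let $\sigma>0$, and suppose that either
\begin{enumerate}
    \item[(a)] $A$ is $\sigma$-smoothed and $b\in\{0,1\}^n$ is fixed with at most $d$ zeros, or
    \item[(b)] $(A,b)$ is $\sigma$-smoothed.
\end{enumerate}
Let $c\ne0$ be fixed, and let $Z\ne0$ be spherically symmetric and independent of $(A,b)$. Then
\[
    \E\abs{P(A,b,Z,c)}=O\big(\sigma^{-1/2}d^{5/2}\log^{5/4}n+d^{11/4}\log^{3/2}n\big).
\]
\end{theorem}
\begin{proof}
If $\sigma$ exceeds the upper limit in \eqref{eq:range}, scale down $A$ in case (a), or $(A,b)$ in case (b), until it equals that limit. This accounts for the second term. If $\sigma<n^{-2d}$ the bound is trivial. So assume \eqref{eq:range}. The path depends only on the directions of $c$ and $Z$, so we may take $\norm c=1$ and $Z$ exponentially distributed. Then $\mu\le d+1$, and $t=dn^d$ is admissible by Markov's inequality.

With probability at least $1-2n^{-d}$, every nonzero entry of $b$ satisfies $1/K\le\abs{b_i}\le2$. This is clear in case (a). In case (b) it follows from \eqref{eq:rows} and from $\Pr[\min_i\abs{b_i}<1/K]\le n/(\sigma K)\le n^{-d}$. If the event of Lemma~\ref{lem:norms} also holds, then $A_Ix^I=b_I$ shows that every basis with $b_I\ne0$ has
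\[
    K^{-2}\le1/(2K)\le\norm{x^I}\le2\sqrt d\,K\le K^2.
\]
Almost surely at most one basis has $b_I=0$. Thus $r=K^{-2}$ and $R=K^2$ give $\E\abs X\le5$. Both $\Lambda$ and $\ln(n^dt)$ are $O(d\ln n)$. Applying Theorem~\ref{thm:general} conditionally on $b$ and averaging, we find
\[
    \E\abs{P(A,b,Z,c)}=O\Big(d\ln n\cdot\sqrt{d^3\sqrt{\ln n}/\sigma}\Big)=O\big(\sigma^{-1/2}d^{5/2}\log^{5/4}n\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
Each vertex of the shadow is the unique maximizer, over the shadow, of some nonzero $y\in\spa(c,Z)$. As $A$ has rank $d$, some feasible basis is optimal for $y$, and its basic solution projects to that vertex. A positive multiple of $y$ lies on one of the four segments $[\pm Z,\pm c]$. So the number of vertices is at most the total size of the four paths $P(A,b,\pm Z,\pm c)$, and Theorem~\ref{thm:path}(b) gives the bound on $R(n,d,\sigma)$. The simplex method was given in Section~\ref{sec:alg}.
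\end{proof}

\begin{remark}\label{rem:general}
The technical theorem of \cite{BH25} assumes $\ln(R/r)=O(d^3\ln n)$ and bounds the expected path length by
\[
    O\Big(\sqrt{\sigma^{-1}\,\E[\norm Z+d]\,\log(R/r)\,d^{7/2}\log^{5/2}(nt)}\Big)
    +2\,\E\abs{\{I\in F:\norm{\pi_{c,Z}(x^I)}\notin[r,R]\}}.
\]
Here $\log(R/r)$ is to be read as at least a constant, as it is in their proof. This follows from Theorem~\ref{thm:general}: their exceptional set contains $X$, and under their assumption their square root dominates both terms inside our $O(\cdot)$. They also state their path bounds for any $1$-log-Lipschitz $Z$ with $\Pr[\norm Z\ge2ed\ln n]\le n^{-d}$. For such $Z$, the proof of Theorem~\ref{thm:path} applies with $t=2ed\ln n$ and $\mu\le1+t$. This costs a factor $O(\sqrt{\log n})$, and the result is still within \eqref{eq:BH}.
\end{remark}

\section{Lower bound}\label{sec:lb}

The following result and its construction are due to Bach and Huiberts. Their proof passes to the polar polytope. The same idea can be carried out directly on the feasible set.

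\begin{theorem}\label{thm:lb}
Let $d\ge2$ and $0<\sigma\le1$, put $\ell=\ln(4/\sigma)$, and assume $\sigma\sqrt\ell\le1/(2600d)$. For $n=\lfloor(4/\sigma)^d\rfloor$ there is a $\sigma$-smoothed $(A,b)$ for which the following holds with probability at least $1-n^{-d}$. The set $\{x:Ax\le b\}$ is a polytope, and for every $c\ne0$, every edge path from a maximizer of $c$ to a minimizer of $c$ has length at least
\[
    \frac{\sqrt{d-1}}{16\sqrt{\sigma\sqrt\ell}}.
\]
\end{theorem}
\begin{proof}
A maximal $\sigma$-separated set of unit vectors has at most $(1+2/\sigma)^d$ elements, by comparing volumes. So there are unit vectors $s_1,\dots,s_n$ such that every unit vector is within $\sigma$ of one of them. Let row $i$ of $(A,b)$ have mean $(s_i,1)/\sqrt2$, and multiply all constraints by $\sqrt2$ after perturbing. Put $\eta=6\sigma d\sqrt\ell\le1/400$. By \eqref{eq:rows}, with probability at least $1-n^{-d}$ we have $\norm{a_i-s_i}\le\eta$ and $\abs{b_i-1}\le\eta$ for all $i$. Assume this event.

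The feasible set contains the ball of radius $1-2\eta$ about the origin. Hence a maximizer and a minimizer of $c$ are at distance at least $1.99$. For any feasible $x\ne0$, some $a_i$ is within $2\eta$ of $x/\norm x$. This gives $(1-2\eta)\norm x\le1+\eta$, so $\norm x\le1+4\eta$. If constraint $j$ is tight at a feasible point $x$, then
\[
    \norm{x-a_j}^2=\norm x^2+\norm{a_j}^2-2b_j\le(1+4\eta)^2+(1+\eta)^2-2(1-\eta)\le13\eta.
\]
The polytope is almost surely simple, so two vertices joined by at most $d-1$ edges share a tight constraint. Their distance is therefore at most $2\sqrt{13\eta}\le\gamma\coloneqq18\sqrt{\sigma d\sqrt\ell}\le0.36$. A path of length $k$ from a maximizer to a minimizer must satisfy $(k/(d-1)+1)\gamma\ge1.99$. Thus $k\ge1.6(d-1)/\gamma$, and $d\le2(d-1)$ gives the stated bound.
\end{proof}

\section{Discussion}

The leading term of Theorem~\ref{thm:intro} is the product of two factors. The multipliers and slacks contribute $\sigma^{-1/2}d^{3/2}\log^{1/4}n$. The remaining factor $d\log n$ is the logarithmic range of the two potentials, which we bounded by a union bound over all bases. We do not know whether this second factor can be removed. Even without it, a gap in the power of $d$ would remain between the upper and lower bounds.

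The noise in $A$ enters the argument only through Lemmas~\ref{lem:norms} and~\ref{lem:slack}. The latter needs just independence of the rows and a one-dimensional inequality for their marginals. It does not refer to a shadow, so it may be useful for counting other families of vertices of perturbed polyhedra. The random objective is essential to Lemma~\ref{lem:multipliers}, and our proof gives no new bound on the fixed-plane shadow size $D(n,d,\sigma)$.

\end{document}
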